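# Universal equilibria for Schelling games on grids

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a tolerance Schelling game, agents of ordered types occupy nodes of a graph and jump to empty nodes to increase their average tolerance towards their neighbours. Kanellopoulos, Kyropoulou and Voudouris conjectured that, on grids and on regular graphs, an equilibrium exists for every tolerance vector. We prove the conjecture for all but finitely many grids, in a stronger form: for any number of types and any density, one placement is an equilibrium for all tolerance vectors simultaneously. We disprove the conjecture for regular graphs, for every number of types from five upwards.

## 1. Introduction

Schelling's model of segregation [7] has been studied as a strategic game in a line of work that includes [1, 4]. We use the model of Kanellopoulos, Kyropoulou and Voudouris [5].

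There are $\lambda\ge2$ types $1,\dots,\lambda$, with $x\ge2$ agents of each type. The $n=\lambda x$ agents occupy distinct nodes of a connected graph with more than $n$ nodes. We call empty nodes *holes*. The *neighbours* of an agent or a hole are the agents on adjacent nodes.

A *tolerance vector* satisfies $1=t_0\ge t_1\ge\dots\ge t_{\lambda-1}\ge0$ and $t_{\lambda-1}<1$. The utility of an agent of type $\ell$ is the average of $t_{|\ell-\ell'|}$ over the types $\ell'$ of her neighbours, or $0$ if she has none. A placement is an *equilibrium* if no agent gains by jumping to a hole. The vector $(1,0,\dots,0)$ gives the classical jump game of [1].

### Previous results

Equilibria can fail to exist on trees [1, 5], and deciding their existence is NP-complete in the classical game with two types of arbitrary sizes [6]. The authors of [5] call the characterization of games with equilibria their most important open question. They ask whether equilibria exist on grids and regular graphs for every tolerance vector, and conjecture that they do.

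On grids, the best previous results I know are those of [5], which give existence in three cases:

- $\lambda=2$;
- $t=(1,1,0,\dots,0)$;
- $t_d=1$ for all $d<\sqrt\lambda$.

Even the classical game with $\lambda\ge3$ is left open there, and described as "a very challenging task". Existence on grids is known for the different game in which agents swap places [3].

For regular graphs, Bilò et al. [2] give a three-agent instance on a 5-cycle with no equilibrium in a model with real-valued types. Its types are unequally spaced singletons, so it lies outside the conjecture.

### New results

Call a placement a *universal equilibrium* if it is an equilibrium for every tolerance vector. As in [5], grids have four-neighbour adjacency.

**Theorem 1.** There is an absolute constant $N_0$ with the following property. On every grid with $N\ge N_0$ cells, and for all $\lambda,x\ge2$ with $\lambda x<N$, a universal equilibrium exists. It can be constructed in time polynomial in $N$.

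The constant does not depend on the shape of the grid, on $\lambda$, or on $x$. In particular, the theorem covers the classical game with any number of equally large types.

An agent's incentives depend only on her own tolerance vector. The placement therefore remains an equilibrium when every agent has a different, private vector. This includes the type-dependent vectors proposed as a generalization in [5].

**Theorem 2.** For all $\lambda\ge5$ and $x\ge2$, there is a tolerance vector for which infinitely many connected regular graphs have no equilibrium. The graphs can be taken to be vertex-transitive.

The constant $N_0$ is very large, and I do not settle the conjecture for all of the finitely many smaller grids.

## 2. Regular graphs

The proof forces a situation familiar from hedonic games: one agent wants to join another, who prefers to be alone.

*Proof of Theorem 2.* Take a complete multipartite graph with at least $n$ parts, each of size two. Two agents in the same part are *partners*. Each agent is adjacent to every other agent except her partner.

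Put $u=\lfloor\lambda/2\rfloor$. Define costs $c_0=0$ and $c_d=\lambda^{\max(0,d-u)}$ for $d\ge1$, except that $c_1=0$ when $\lambda$ is even. Set $t_d=1-c_d/c_{\lambda-1}$, so that agents minimize their average cost.

An agent of type $\ell$ without a partner has average cost
$$\mu_\ell=\frac{x}{n-1}\sum_{\ell'}c_{|\ell-\ell'|}.$$
With a partner at type distance $d$, her average cost is $((n-1)\mu_\ell-c_d)/(n-2)$. If she has a partner, some part is empty and she can jump there. Hence in an equilibrium she can have such a partner only if $c_d\ge\mu_\ell$.

Suppose an equilibrium exists. Let $D_\ell=\max(\ell-1,\lambda-\ell)$, and call $\ell$ *central* if $D_\ell=u$. A noncentral type has
$$\mu_\ell>c_{D_\ell}/\lambda=c_{D_\ell-1},$$
so it accepts only a partner at distance $D_\ell$. That partner has type $1$ or $\lambda$. But types $1$ and $\lambda$ are noncentral, so they accept only each other. Type $2$ is noncentral because $\lambda\ge5$, so its agents have no partners.

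A central type has $0<\mu_\ell\le(\lambda-1)x/(\lambda x-1)<1$. By the preceding paragraph, a partner of a central agent must be central. Such a partner has cost $0$, so central agents have no partners either.

An agent of the central type $u+1$ now gains by becoming the partner of an agent of type $2$, since $c_{u-1}=1>\mu_{u+1}$. This is a contradiction. ∎

## 3. Two stability criteria

The *distance* between two agents is the absolute difference of their types. Let $F_A(\rho)$ be the fraction of the neighbours of agent $A$ within distance $\rho$ of her. For a hole $h$ that has neighbours, let $F_{A,h}(\rho)$ be the fraction of them within distance $\rho$ of $A$, counting $A$ herself if she is one of them.

Say that $A$ *resists* $h$ if $F_A(\rho)\ge F_{A,h}(\rho)$ for all $\rho\ge0$. This is first-order stochastic dominance. Call $F_A(0)$ the *share* of $A$, and say that $h$ *offers* the share $F_{A,h}(0)$ to her type.

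**Lemma 3.** Let $A$ have at least one neighbour. Her jump to $h$ is unprofitable for every tolerance vector if either

1. $A$ resists $h$; or
2. all her neighbours are within distance $1$, and the jump does not increase her share.

*Proof.* A jump that isolates $A$ is unprofitable. Otherwise, put $t_\lambda=0$ and write her utility as $\sum_{\rho=0}^{\lambda-1}(t_\rho-t_{\rho+1})F_A(\rho)$. After the jump, her fraction within distance $\rho$ is at most $F_{A,h}(\rho)$, since removing herself from the neighbours of $h$ cannot increase it. This proves the first case.

In the second case her utility is $t_1+(1-t_1)F_A(0)$. A position with share $f$ gives at most $t_1+(1-t_1)f$. ∎

We also use the following immediate test.

> **Sorted test.** Suppose $h$ has four neighbours, at distances $d_1\le\dots\le d_4$ from $A$, and the neighbours of $A$ are at distances $a_1\le\dots\le a_q$, where $1\le q\le4$. If $a_j\le d_j$ for all $j\le q$, then $A$ resists $h$.

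## 4. Reduction to three cases

From now on the grid has $m$ rows and $M\ge m$ columns. It has $N=mM$ cells and $e=N-n$ holes. Rows $1$ and $m$ are the *boundary rows*.

A placement is *segregated* if every agent has share $1$. Such a placement is a universal equilibrium. *Column order* lists the columns from left to right, each from top to bottom.

**Lemma 4.** If $m\le2$, a universal equilibrium exists.

*Proof.* Place the types consecutively in column order, with gaps between them as specified below. Adjacent agents will be within distance $1$, and every agent will have a neighbour of her own type. So we only need to compare shares.

If $e\ge(\lambda-1)m$, gaps of $m$ holes give a segregated placement. Assume that $e<(\lambda-1)m$.

If $m$ divides $x$, put an empty column in each of the first $e/m$ gaps. Each hole offers $1/2$ to the two adjacent types, and all agents of those types have share at least $1/2$.

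Otherwise $m=2$ and $x$ is odd. Distribute the holes as evenly as possible among the $\lambda-1$ gaps. Each type occupies some whole columns and one further cell, its *tail*. Each hole has two horizontal neighbours, of different types. Consider a fixed type.

- Suppose its tail shares a column with another agent. Then all gaps have size at most one, so every hole has three neighbours. Each hole offers this type at most $1/3$, and every agent has share at least $1/3$.
- Suppose its tail shares a column with a hole $h$. Agents of the type that are adjacent to $h$ have share at least $1/2$, and would get $1/2$ at $h$. The others have share at least $2/3$, and would get $2/3$. Every other hole offers at most $1/2$. ∎

**Lemma 5.** If $m\ge3$ and $x\ge300m$, a universal equilibrium exists.

*Proof.* If $e\ge(\lambda-1)m$, column order with gaps of $m$ holes is segregated. Otherwise write $e=e_1+\dots+e_{\lambda-1}$ with $0\le e_\ell\le m$. For $1\le\ell<\lambda$, choose the integer $M_\ell$ such that
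$$I_\ell:=mM_\ell-\ell x-(e_1+\dots+e_\ell)\in[16m,17m).$$
Put $M_0=0$ and $M_\lambda=M$. *Slab* $\ell$ consists of columns $M_{\ell-1}+1,\dots,M_\ell$. Its width is at least $283$.

For $\ell<\lambda$, place $e_\ell$ holes and $I_\ell$ agents of type $\ell+1$ in slab $\ell$, in rectangular *islands*:

- There are $e_\ell$ islands with $\min(3,m-1)$ rows and three columns, each with a hole at its top left corner.
- At least $8m\ge24$ agents remain. They form full $2\times2$ and $3\times3$ islands. This is possible because every integer from $24$ upwards is a sum of fours and nines.

Fill the rest of each slab $\ell$ with type $\ell$. Each type is then used exactly $x$ times.

A slab needs fewer than $5m$ islands. Without its first and last columns, it contains at least $56m/9>5m$ disjoint boxes of height $\min(m,5)$ and width $5$. Give each island its own box, and place it within columns 2–4 and rows 2–4 of the box. When $m=3$, the $3\times3$ islands use rows 1–3 instead.

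Each hole has two neighbours of each of two types, so it offers at most $1/2$. An agent outside the islands has at most one adjacent cell not occupied by her type. An island agent has two neighbours of her type, or has one such neighbour and only two neighbours in total. So every share is at least $1/2$. Adjacent agents are within distance $1$, and Lemma 3 applies. ∎

**Lemma 6.** For every $\varepsilon\in(0,1)$ there is $x_0\ge1200$ such that a segregated placement exists in each of these situations:

1. $x_0<x<300m$ and $e\ge\varepsilon N$;
2. $x\le x_0$, $n\le N/4$, and $N$ is sufficiently large.

*Proof.* In the first situation, put each type row by row into its own square of side $q=\lceil\sqrt x\rceil$. Separate the squares by empty rows and columns. The number of squares available is at least
$$\frac{N}{(q+1)^2}\Bigl(1-\frac{300q}{x}\Bigr)^2,$$
which exceeds $(1-\varepsilon)N/x\ge\lambda$ for large $x$.

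In the second, use horizontal bars of length $x$ in alternate rows, separated by holes. For large $M$, there is room for $\lceil m/2\rceil\lfloor M/(x+1)\rfloor\ge N/(4x)$ bars. ∎

Fix $s=10^{-7}$. Let $\varepsilon<10^{-3}$ be a sufficiently small absolute constant, chosen in Section 5.4. Take $x_0$ from Lemma 6 and put $K=\lceil4/\varepsilon\rceil$. Asymptotic notation refers to $N\to\infty$, uniformly in $m$, $x$ and $\lambda$.

By Lemmas 4–6 we may assume that
$$m\ge3,\qquad x<300m,\qquad n>N/4.$$
In particular, $\lambda>M/1200\to\infty$. We may also assume that one of the following holds.

- **Case A:** $m\ge5$ and $e\le\varepsilon N$.
- **Case B:** $m\le4$ and $e\le10^4$.
- **Case C:** $x\le x_0$, and either $m\ge5$ and $e>\varepsilon N$, or $m\le4$ and $e>10^4$.

## 5. The construction

Most agents will be placed in sorted order in a region without holes, the *bulk*. A hole placed directly among them would have much the same neighbourhood as nearby agents, and some tolerance vector could break the near-tie in its favour.

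We avoid this in two ways. A *gadget* surrounds one hole with four well-separated types. In Case C, where there are too many holes for gadgets, almost all holes are put behind a zigzag *wall*.

The *value* of type $\ell$, and of its agents, is $\ell/\lambda$. We first give certain cells a *label*, which is a target value. We then assign actual types.

### 5.1 An order of the cells

Behind the wall, a hole may see only very low types. The lowest bulk types must therefore have very close neighbours. The following order ensures this.

**Lemma 7.** Let $j_0=\lceil\sqrt{20m}\rceil$. The cells can be ordered as $v_1,v_2,\dots$ so that:

1. the first $j_0$ columns come first, and the remaining columns follow from left to right, traversed alternately downwards and upwards;
2. $v_1$ is adjacent only to $v_2,v_3$, and $v_2$ only to $v_1,v_4,v_5$;
3. for $i\ge3$, every cell adjacent to $v_i$ has index at most $2i$.

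*Proof.* Let $S_0=\emptyset$, and let $S_j$ be the top left rectangle of width $j$ and height
$$\min\{m,\max(j,\lfloor j^2/20\rfloor)\}.$$
List the shells $S_j\setminus S_{j-1}$ successively. For $j\le6$, use the order $(1,j),(j,1),(2,j),(j,2),\dots,(j,j)$, omitting cells outside the grid. For $6<j\le j_0$, use any order. Later shells are whole columns, which we traverse as in the first assertion. The second assertion is immediate.

Cells adjacent to shell $j$ lie in $S_{j+1}$. The ratio $|S_{j+1}|/|S_{j-1}|$ is at most $(7/5)^2<2$ for $6\le j\le19$, and at most $\frac{21}{19}\cdot\frac{441}{341}<2$ for $j\ge20$. This proves the third assertion for shells $j\ge6$.

Let $v_i$ lie in shell $j$, where $2\le j\le5$. If $j>m$, adjacent cells have index at most $i+m$. If $j\le m$, they have index at most $i+2j-1$, or $i+2j$ when $i=j^2$. These bounds are at most $2i$ for $i\ge3$. ∎

The first $j_0$ columns contain $o(n)$ cells. From then on the order is a path in the grid.

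### 5.2 The wall (Case C only)

**Geometry.** Put $b=3+\lfloor m/K\rfloor$. The *notch rows* are those of the rows $2,2+2b,2+4b,\dots$ that are at most $m-1$. There are at most $K$ of them. A *tip row* lies midway between two consecutive notch rows. A notch row and its two adjacent rows form a *triple*.

For an integer $W$ chosen below, put
$$w_i=W+(\text{distance from row }i\text{ to the nearest notch row}).$$
Then $|w_{i+1}-w_i|=1$ and $W\le w_i\le W+2b$. From left to right, row $i$ contains:

1. bulk cells and gadget cells;
2. the *ramp*, consisting of layers $J,J-1,\dots,1$, where $J$ is a constant defined below;
3. a *coat* of $x$ cells;
4. the *wall hole*, in column $w_i$;
5. a *lining* of $x$ cells;
6. a hole $o_i$;
7. a *guard* of $x$ cells, if $i$ is a boundary row or is adjacent to a tip row;
8. holes up to the end of the row.

Each ramp layer has three cells in each row, except that layer 1 has two cells in notch rows, and four cells in tip rows and in row 1. There is one more notch row than there are tip rows, so *every layer has exactly $3m$ cells*.

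Here is the picture for $m=9$ and $x=2$. Digits indicate ramp layers, letters indicate coats, linings and guards, and dots are holes.

```
2 2 2 1 1 1 1 C C . L L . G G . .
3 2 2 2 1 1 C C . L L . . . . . .   notch
3 2 2 2 1 1 1 C C . L L . . . . .
3 3 2 2 2 1 1 1 C C . L L . G G .
3 3 2 2 2 1 1 1 1 C C . L L . . .   tip
3 3 2 2 2 1 1 1 C C . L L . G G .
3 2 2 2 1 1 1 C C . L L . . . . .
3 2 2 2 1 1 C C . L L . . . . . .   notch
3 2 2 2 1 1 1 C C . L L . G G . .
```

We record two properties.

**(G1)** The wall hole of row $i$ touches the coat and lining of row $i$. In an adjacent row $i'$, it touches the coat if $w_{i'}>w_i$, and the lining otherwise. Thus a wall hole in a boundary row has three neighbours, one of them in a coat. Every other wall hole has four neighbours. It touches three coats in a notch row, one in a tip row, and two otherwise.

**(G2)** In a layer $j\ge2$, every cell outside the boundary rows is adjacent to at least two cells of the same layer. Indeed, its three-cell segment is either aligned with the segment in an adjacent row, or lies between segments shifted by one column in opposite directions.

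**Labels.** A coat or ramp cell receives a *level* $y$ and the label $0.3+\beta y$, where $\beta=s/(100K)$.

The coat of row $i$ has level $y_i$, defined as follows.

- The rows of the $\nu$-th triple have levels $40\nu-10,\ 40\nu,\ 40\nu+10$, from top to bottom.
- The following rows alternate between $40\nu+15$ and $40\nu+20$, starting with the former. The row just before the next triple instead gets $40\nu+25$.
- If row $m$ is not in a triple, its level is redefined as $y_m=3+\max_{i<m}y_i$.

The number of rows between consecutive triples is $2b-3$, which is odd. So consecutive coat levels differ by $10$ within a triple, and by $3$, $5$ or $8$ elsewhere.

Obtain $\hat y_i$ from $y_i$ by moving the two outer levels of each triple one unit towards its middle. Put $y^*=40+1/\sqrt2$. In row $i$, layer $j$ has level
$$\hat y_i+\frac{j}{J_1}(y^*-\hat y_i)\quad\text{if }j\le J_1,\qquad\qquad y^*+\frac{j-J_1}{10}\quad\text{if }j\ge J_1.$$
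Here $J_1\ge2$ is a constant, depending only on $K$, such that $|y^*-\hat y_i|/J_1\le0.1$ always holds. Let $J>J_1$ be the first layer whose label is at least $0.95$.

Coat labels are rational and lie in $[0.3,0.31]$. Ramp labels are irrational. The definitions give the following facts.

**(L1)** Horizontally adjacent coat or ramp cells differ in level by at most $1.1$.

**(L2)** Any two adjacent coat or ramp cells differ in level by at most $9.1$, unless both belong to coats of the same triple. To see this, note that consecutive $\hat y_i$ differ by at most $9$, and that coat $i$ touches layer 1 of an adjacent row $i'$ only when $w_{i'}>w_i$.

**(L3)** We have $y_1=30$ and $y_m\ge50$. All other coat levels, and all levels in layers $1,\dots,J_1$, lie strictly between $y_1$ and $y_m$. Outside the boundary rows they lie in $[40,y_m-3]$.

**Position.** Let $k$ be the number of linings and guards, so $m\le k\le2m$. Choose $W$ so that
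$$\sum_{i=1}^m(w_i-1)+kx=n+r,\qquad 0\le r<m.\tag{1}$$
Exactly $r$ further holes are then needed to the left of the wall.

Equation (1) gives $n/m-2b-2x\le W\le n/m+1$. The guards therefore fit into the grid if $e/m\ge2b+2x+2$. For $m\ge5$ and large $N$, this follows from $e/m>\varepsilon M$ and $2b\le6+\varepsilon M/2$. For $m\le4$, it follows from $e/m>2500$, $b=3$ and $x<1200$.

Since $n/m>M/4$, the lower bound on $W$ also shows that, for large $N$, the whole ramp lies to the right of column $0.99\,n/m$.

### 5.3 Gadgets

In Cases A and B there is no wall, and we put $r=e$ and $k=0$. In all cases we use $r$ gadgets.

Let $p=3$ if $x=3$, and $p=2$ otherwise. A gadget is the following block of $3\times(2p+3)$ cells.

```
        p = 2                          p = 3
 7  7  8  8 13 13 13        7  7  8  8  8 13 13 13 13
 7  0  0  . 20 20 13        7  0  0  0  . 20 20 20 13
 7  7  7 12 12 13 13        7  7  7  7 12 12 12 13 13
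```

Each gadget has a *central value* $c$, and an entry $u$ stands for the label $c+(u-10)s$. The four runs with entries $0,8,12,20$ are its *pieces*. The cells with entries $7$ and $13$ form its *frame*.

If $m\ge5$, all gadgets have $c=0.6$. Place them away from the boundary rows, at pairwise grid distance at least three, within $O(1+r/m)$ columns of column $cn/m$. For example, stack $\lfloor m/5\rfloor$ gadgets in each group of eleven columns.

If $m\le4$, then $r\le10^4$. Give the $j$-th gadget the central value $c=0.6+100sj$. Place it in the top three rows, with its hole in column $\lfloor cn/m\rfloor$.

The bulk consists of all cells outside the gadgets that, in Case C, lie to the left of the ramp. The only agents adjacent to holes will be in pieces, coats, linings and guards.

### 5.4 Assigning types

In Case C, give each guard one of the types $1,\dots,k-m$, and give the lining of row $i$ the type $k-m+i$. Call these the *outer agents*. Their values are $o(1)$.

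For each label $z$ in use, reserve a run of consecutive types starting at $\lceil z\lambda\rceil$. The run is just long enough to fill the cells labelled $z$ under the following rules.

- Each coat receives one whole type.
- Each piece receives agents of a single type. Successive types supply $\max(1,\lfloor x/2\rfloor-1)\ge x/5$ pieces each, the last possibly fewer. Each of these types has either no agents or at least two agents left over.
- Frame and ramp cells receive agents from successive types, with no restriction on how types are split.

We make one adjustment in Case C. The coats of rows $1$ and $m$ have labels used nowhere else. Increase their types $\ell_1$ and $\ell_m$ by less than $m$ so that
$$\ell_1\equiv k+1,\qquad \ell_m\equiv k\pmod m.\tag{2}$$

Finally, sort all remaining agents by type and place them in the bulk cells in the order of Lemma 7. The numbers match, by (1) in Case C and by $r=e$ otherwise.

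**Accuracy.** Let $\sigma$ be the least difference between two distinct numbers that can occur as labels or central values in the case at hand. In Cases A and B, $\sigma=s$. In Case C, these numbers come from a finite set depending only on $K$, so $\sigma\le s$ is a positive constant.

In Cases A and B there are $O(r)$ non-bulk cells, and each reserved run has $O(r/x)+1$ types. These implied constants are absolute. In Case C there are $O(m)=o(n)$ non-bulk agents and gadget holes. The runs and the adjustments in (2) then have length $O(m)=o(\lambda)$, since $x\le x_0$.

It follows that, for some $\eta=O(r/n)+o(1)$:

**(V1)** Each labelled cell has an agent whose value is within $\eta$ of the label.

**(V2)** Adjacent bulk agents differ in value by at most $\eta$.

**(V3)** Bulk agents in the first $j_0+1$ columns have value at most $\eta$. Those in or next to a column meeting a gadget have value within $\eta$ of its central value. Those in or next to a column meeting the ramp have value at least $0.98$.

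Indeed, the $i$-th bulk agent has value $i/n+O(r/n)+o(1)$. Adjacent bulk agents have ranks differing by $o(n)$. In any column $j$ that lies entirely to the left of the ramp (every column, if there is no wall), the ranks are $jm+O(r)+o(n)$.

In Case A, $r/n\le2\varepsilon$. We fix $\varepsilon$ small enough that $\eta\le s/100$ there for large $N$. In Cases B and C, $\eta=o(1)$. Thus in all cases we may assume
$$\eta\le\sigma/100.$$
In particular, the reserved runs are disjoint, and the placement is well defined.

**Lemma 8.** Every agent $A$ of value at least $0.1$ has a neighbour at least as close to her in type as every agent adjacent to a hole.

*Proof.* An agent in a coat or piece has a neighbour of her own type.

A frame or ramp agent has a neighbour with the same label, hence within $2\eta$ in value. Her label is not that of a coat or piece. So every agent adjacent to a hole differs from her in value by at least $\sigma-2\eta$.

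A bulk agent has a bulk neighbour, within $\eta$ in value. Suppose some agent adjacent to a hole is closer than $\eta$. Then the value of $A$ is within $2\eta$ of a coat or piece label. Her type therefore supplied no frame or ramp agents, so it has at least two bulk agents. By (V3), these lie away from the initial columns, the gadget columns and the ramp. They occupy consecutive cells of the path in Lemma 7, so $A$ has a neighbour of her own type. ∎

## 6. The placement is a universal equilibrium

No agent is isolated. We show that Lemma 3 applies to every agent and every hole that has a neighbour.

### Step 1. Outer agents

No two guards are in adjacent rows, since $b\ge3$, and no guard touches a lining. So guard agents have share $1$.

A lining agent has only lining neighbours, all within distance $1$, so it suffices to compare shares. An inner cell of a lining has two neighbours of its own type. The left end of lining $i$ has a neighbour in an adjacent row $i'$ exactly when $w_{i'}<w_i$. Its right end has one exactly when $w_{i'}>w_i$. Hence lining shares are at least $1/2$, except in notch and tip rows, where they are at least $1/3$.

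A hole touches at most one cell of any lining. The holes touching linings are the wall holes and the holes $o_i$. Wall holes have at least three neighbours. The hole $o_i$ touches lining $i$ and each adjacent lining $i'$ with $w_{i'}>w_i$. More specifically:

- In a notch row, $o_i$ touches three linings.
- In a tip row, it touches one lining and two guards.
- Next to a tip row, it touches two linings and a guard.
- In a boundary row, it touches a lining and a guard.
- In any other row, it touches two linings.

Thus every hole offers a lining type at most $1/2$. A notch lining $i$ touches only wall holes and $o_i$. A tip lining $i$ touches only wall holes and $o_{i-1},o_i,o_{i+1}$. So these linings are offered at most $1/3$, and no outer agent can gain.

### Step 2. Other agents of very high or very low value

An agent of value above $0.9$ has all her neighbours within $0.06$ in value. All agents adjacent to holes have value below $0.71$. She therefore resists every hole.

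Now let $A$ be a bulk agent of value below $0.1$. Her neighbours are closer to her than any coat or piece agent, which settles Cases A and B.

In Case C, suppose she occupies $v_i$. In this part of the order no cells or types have been skipped, so her type is $k+j$ with $j=\lceil i/x\rceil$. Unless $i=x=2$, Lemma 7 shows that her neighbours have types in $[k+1,k+2j]$. They are within distance $j$, while all outer agents are at distance at least $j$. So she resists every hole.

If $i=x=2$, her neighbours are at distances $0,1,2$. Among agents adjacent to holes, none has her type, and only those of the lining type $k$ are at distance $1$. By Step 1, they form at most half of the neighbours of any hole. Again she resists every hole.

From now on, $A$ has value in $[0.1,0.9]$.

### Step 3. Gadget holes

In this step, distances are differences of values, in units of $s$.

Suppose $A$ is neither in a gadget nor adjacent to one. Then all her neighbours are within distance $1$. The four neighbours of a gadget hole are pairwise more than $3$ apart, so $d_2>1$ in the sorted test. Lemma 8 gives $a_1\le d_1$. Hence $A$ resists all gadget holes.

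Suppose instead that $A$ is in or adjacent to a gadget. Her neighbours are within distance $9$. The neighbours of any hole are more than $79$ away, unless the hole belongs to a gadget with the same central value. It remains to consider those holes.

A half-turn of the gadget exchanges the entries $u$ and $20-u$. So it suffices to treat the entries $0,7,8$ and the adjacent bulk cells. By (V3), the latter behave as entries $10$, and each touches only one gadget cell. The following table covers all of these cells except gadget cells in boundary rows.

| Entry of $A$ | Upper bounds on $a_1,a_2,\dots$ | $d_1,d_2,d_3,d_4$ |
|---|---|---|
| $0$ | $0,7,8,8$ | $0,8,12,20$ |
| $7$ | $0,3,5,7$ | $1,5,7,13$ |
| $8$ | $0,2,5,8$ | $0,4,8,12$ |
| $10$ | $0,0,3,3$ | $2,2,10,10$ |

Actual distances differ from these nominal ones by at most $0.02$. Every comparison has a margin of at least $1$, except the first comparison for entries $0$ and $8$. There $a_1=0$ exactly, since a piece has a single type. So the sorted test applies.

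Gadget cells lie in boundary rows only when $m\le4$. In that case the only hole with the same central value is the hole of $A$'s own gadget. The possible lists of distances to her neighbours are

- entry $7$: $(0,0,3)$, $(0,1,7^*)$, $(0,0,7^*)$, $(0,5^*,7^*)$;
- entry $8$: $(0,1,8^*)$, $(0,0,8^*)$, $(0,5)$.

Each starred distance equals the corresponding $d_j$ *exactly*, because her neighbour and the hole's neighbour belong to the same piece. So the sorted test handles every list except $(0,5)$. For that list, $F_A\ge1/2$ everywhere and $F_A$ reaches $1$ before $d_3$, so she also resists the hole.

This completes the proof in Cases A and B.

### Step 4. The remaining holes in Case C

We may assume that $A$ is neither in a gadget nor adjacent to one. All outer agents are farther from her than her own neighbours are. So we only need to consider holes that touch coats, which are the wall holes.

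Fix a wall hole. Let $\delta_1\le\delta_2\le\delta_3$ be the distances from $A$ to the coats it touches, omitting those that do not exist. By (G1), it suffices to prove:

1. $F_A(\delta_1)\ge1/4$;
2. $F_A(\delta_2)\ge1/2$, if the hole touches at least two coats;
3. $F_A(\delta_3)=1$, if it touches three coats;
4. $F_A(\delta_1)\ge1/3$, if it lies in a boundary row.

The first condition follows from Lemma 8. For the others, we measure distances in levels, that is, as differences of values in units of $\beta$. All errors are $o(1)$. In particular, if $A$ is in the bulk, all her neighbours are within $o(1)$.

**Condition 2.** Two coats touching the same hole differ in level by at least $3$, so $\delta_2\ge1.5-o(1)$. This settles bulk agents.

By (L1), a coat or ramp agent has two horizontal neighbours within $1.1+o(1)$, unless she is the right end of a coat. Outside notch rows, the right end of a coat has one neighbour of her own type and at most one other neighbour. In both situations the condition holds.

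Finally, let $A$ be the right end of a notch coat. Her three neighbours have exactly the types of the three coats of her triple. For the wall hole of her own row, this gives $F_A(\delta_2)\ge2/3$. Any other wall hole touches at most one coat of her triple. All coats outside the triple are at distance at least $13-o(1)$, while her neighbours are within $10+o(1)$. For such a hole, $F_A(\delta_2)=1$.

**Condition 3.** The three coats form a triple spanning $20$ levels, so $\delta_3\ge10-o(1)$. By (L2), the condition holds unless $A$ herself belongs to a coat of a triple.

If her triple is a different one, then $\delta_3\ge40-o(1)$, which suffices. If it is the same triple, every neighbour of $A$ is either within $9.1+o(1)$ or has exactly the type of one of its three coats. In both cases that neighbour is within $\delta_3$.

**Condition 4.** The coat in question has type $\ell\in\{\ell_1,\ell_m\}$. If $A$ has at most three neighbours, Lemma 8 suffices. So assume that she has four. She is then neither in a boundary row nor at the right end of a coat.

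If she is in a coat or in a layer $j<J_1$, then (L3) gives $\delta_1\ge3-o(1)$. By (L1), both her horizontal neighbours are closer than that.

If she is in a layer $j\ge J_1$, then (G2) gives two neighbours with her own label. Her label differs from that of the coat, so both are within $\delta_1$.

It remains to consider a bulk agent. If her value differs from $\ell/\lambda$ by at least $\eta$, then (V2) suffices. Otherwise she lies in a range of types in which $\ell$ is the only reserved type. In this range, consecutive bulk agents differ by at most one type, except for a single step from $\ell-1$ to $\ell+1$.

We claim that this step occurs between two columns. By (L3), the number of bulk agents of type below $\ell$ is
$$(\ell_1-k-1)x\quad\text{if }\ell=\ell_1,\qquad\qquad(\ell_m-k-m)x-3mj\quad\text{if }\ell=\ell_m,$$
where $j$ is the number of ramp layers below level $y_m$. Here we use that each layer has $3m$ cells and lies entirely below or entirely above that level.

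By (2), both numbers are multiples of $m$. The gadgets and the ramp lie farther to the right, so these agents fill a whole number of columns. This proves the claim.

Since $A$ is not in a boundary row, both her vertical neighbours therefore differ from her by at most one type. Her own type is not $\ell$, so both are within $\delta_1$. This proves Condition 4.

By Lemma 3, the placement is a universal equilibrium. Every step of the construction is explicit and takes time polynomial in $N$. This proves Theorem 1. ∎

## 7. What remains open

Lemmas 4 and 5 need no lower bound on $N$. The grid conjecture can therefore fail only when $N<N_0$, $m\ge3$ and $x<300m$, which leaves finitely many choices of $(m,M,\lambda,x)$. For regular graphs, Theorem 2 leaves open the cases $\lambda\le4$, as well as the classical tolerance vector.
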